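\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\BarC}{\mathrm{Bar}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Cochain $E_n$-algebra and Integral Homotopy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 1-connected finite complex of dimension at most $n+1$ is shown to be determined up to homotopy by the $E_n$-algebra of its integral cochains, and for $n\geq 7$ this bound is shown to be optimal. For $n\geq 3$, inverting the primes smaller than $p$ extends the range to $n+2p-3$.
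\end{abstract}

\section{INTRODUCTION}

The product of cochains is commutative only up to an infinite sequence of homotopies, and the more of them one keeps, the more spaces one can tell apart. These homotopies are organized by the little cubes operads $E_1\subset E_2\subset\dots\subset E_\infty$. The $E_1$-structure is the cup product, and the $E_n$-structure contains Steenrod's $\smile_{n-1}$ but not $\smile_n$.

For 1-connected spaces of finite type the two ends of this scale are understood:

(i) Kadeishvili \cite{Kad}, building on Sullivan \cite{Sul}, proved that the $C_\infty$-algebra $(H^*(X;\Q),\{m_i\})$ is a complete invariant of the rational homotopy type;

(ii) Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW}, extending work of Saleh \cite{Sal}, proved that over $\Q$ the $E_1$-structure is already enough;

(iii) Mandell \cite{Man06} proved that the $E_\infty$-algebra $C^*(X;\Z)$ is a complete invariant of the integral homotopy type.

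The introduction of \cite{Kad} describes the way from (i) to (iii) as a process of adding operations step by step, starting with $E_2$. Mandell \cite{Man10} proposed to study what such partial structures remember. The results on finite $n$ known to us concern commutativity and formality, see Young \cite{You} and Heuts and Land \cite{HL}. The recent tame version of (iii), due to Cirici and Horel \cite{CH}, uses $E_\infty$-algebras.

We show that for a finite complex the process stops, and we find where: {\it 1-connected finite complexes $X$ and $Y$ of dimension at most $n+1$ are homotopy equivalent if and only if $C^*(X;\Z)$ and $C^*(Y;\Z)$ are equivalent $E_n$-algebras.} For every $n\geq7$ we construct a counterexample of dimension $n+2$ (Theorem \ref{sharp}).

More generally, let $R\subset\Q$ be a subring, let $p$ be the least prime not invertible in $R$, and let $n\geq3$. Then the $E_n$-algebra $C^*(X;R)$ determines the $R$-local homotopy type up to dimension $n+2p-3$ (Theorem \ref{class}). For finite complexes the limiting case $p=\infty$ corresponds to (i), and the case $n=\infty$ to (iii). We deduce this from a $p$-adic realization theorem for homomorphisms (Theorem \ref{real}), whose bound $n+2p-3$ is optimal for all $p$ and all $n\geq4$.

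The proof cuts the Postnikov tower in degree $n$. Below this degree $E_n$-maps turn out to be automatically $E_\infty$, after $p$-adic completion. Above it we use $C_\infty$-algebras with operations $m_2,\dots,m_{p-1}$ only, in the spirit of the tame homotopy theory of Dwyer \cite{Dw79} and Anick \cite{An}. The passage through Witt vectors and Frobenius fixed points is taken from Mandell \cite{Man01,Man06}.

\section{$E_n$-algebras}

We work in $\infty$-categories, so tensor products, limits, colimits and mapping spaces are derived. Algebras are unital, and their maps are not required to preserve augmentations. All spaces whose cochain algebras we map out of are of finite type, or are $p$-completions of 1-connected spaces of finite type. We write $W$ for the ring of Witt vectors of $\bar\F_p$ and $\sigma$ for its Frobenius. The map $\sigma-1:W\to W$ is onto with kernel $\Z_p$, that is, $W^{h\Z}=\Z_p$.

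\begin{definition}
For a commutative ring $k$ let $F_n^k(Y)$ be the space of maps of $E_n$-$k$-algebras $C^*(Y;k)\to k$. For a fibration $Y\to B$ with fibres $Y_b$ let $F_n^k(Y/B)\to B$ be the fibration with fibres $F_n^k(Y_b)$.
\end{definition}

An $E_n$-map $C^*(Y;k)\to C^*(X;k)$ is the same as a map $X\to F_n^k(Y)$. Likewise a map of pairs $(X,X')\to(F_n^k(Y),F_n^k(Y'))$ induces $C^*(Y,Y';k)\to C^*(X,X';k)$. There are natural maps
$$
Y\to F^k_n(Y/B)\to F_n^k(Y),\qquad F_n^k(Y)\times F_n^k(Y')\to F_n^k(Y\times Y').
$$
For $Y$ of finite type $F_n^k(Y)=\Map_{E_n}(C^*(Y;\Z),k)$, so $F_n^k$ takes homotopy limits of rings to limits. In particular
$$
F_n^W=\lim_sF_n^{W/p^s},\qquad F_n^{\Z_p}=(F_n^W)^{h\Z}.
$$
These two functors do not distinguish $Y$ from its $p$-completion $Y_p^\wedge$.

For an augmented algebra $\epsilon:A\to k$ put $\BarC\,A=k\otimes_Ak$. We use four known results.

\medskip
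(A) (Eilenberg--Moore, Dwyer \cite{Dw74}.) Let $k=\Z/p^s$ or $W/p^s$, and let $Y\to B$ be a fibration whose base and fibre have mod $p$ homology of finite type. If $B$ is connected and $\pi_1B$ is a finite $p$-group, then $C^*(Y;k)\otimes_{C^*(B;k)}k\simeq C^*(Y_b;k)$.

(B) (Heuts and Land \cite[Theorem 2.4]{HL}.) For an augmented $E_n$-algebra $A$, the canonical map $k\otimes_Ak\to k\amalg_Ak$ exhibits the pushout of $E_n$-algebras as the free $E_n$-algebra on the $E_{n-1}$-algebra $\BarC\,A$. Hence $\Omega\Map_{E_n}(A,k)\simeq\Map_{E_{n-1}}(\BarC\,A,k)$.

(C) (Lurie \cite[Sections 5.2.5, 5.3.1]{Lur}.) Consider the functor which sends an $E_n$-algebra $D$ to the fibre of $\Map_{E_n}(A\otimes D,k)\to\Map_{E_n}(A,k)$ over $\epsilon$. It is represented by the Koszul dual of $A$, an augmented $E_n$-algebra whose underlying complex is the dual of $\BarC^nA$.

(D) (Mandell \cite{Man01}, \cite[Section 1]{Man06}.) For 1-connected $Y$ of finite type the map $Y\to F_\infty^W(Y)$ is the $p$-completion.
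\medskip

Let $k=\Z_p$ or $W$. If $Y$ is connected and $\pi_1Y$ is a finite $p$-group, then (A) and (B) give
\begin{equation}\label{loop}
\Omega F_n^k(Y)\simeq F_{n-1}^k(\Omega Y).
\end{equation}
The space $F_0^k$ consists of the linear functionals which send $1$ to $1$. So if $\pi_jY$ is a finite $p$-group for all $j\leq n$, then $\pi_nF_n^k(Y)$ is naturally the set of elements of augmentation $1$ in $k[\pi_nY]$, and
\begin{equation}\label{groups}
\pi_{n+i}F_n^k(Y)=H_i(\Omega^nY;k)\ \ (i>0),\qquad \pi_{n+1}F_n^k(Y)=k[\pi_nY]\otimes\pi_{n+1}Y.
\end{equation}

\section{Postnikov sections below degree $n$}

\begin{proposition}\label{low}
Let $Y\to B$ be a fibration of 1-connected $p$-complete spaces with 1-connected fibre, and suppose that $\pi_jB=0$ for $j\geq n$. Then $F_n^W(Y/B)\to F_n^W(Y)$ is an equivalence.
\end{proposition}

\pf Let $k=W/p^s$ and $A=C^*(B;k)$, with the augmentation $\epsilon$ given by a point $b$.

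{\it Step 1: $\BarC^nA\simeq k$.} On augmented $E_\infty$-algebras $\BarC$ is the suspension, so it preserves colimits. By (A) each stage of the Postnikov tower of $B$ gives a cofibre sequence of $E_\infty$-algebras. Thus we may assume that $B=K(\pi,m)$ with $m<n$. The cochains of this space are the colimit of those of the spaces $K(\pi/p^i,m)$, so we may assume that $\pi$ is finite. Then $\BarC^mA=k^\pi$ by (A), and $\BarC(k^\pi)=k$.

{\it Step 2: the fibre of $F_n^k(Y)\to F_n^k(B)$ over $\epsilon$ is $F_n^k(Y_b)$.} For an $E_n$-algebra $C$ in $A$-modules there is a natural map
$$
\Map_{E_n}(C\otimes_Ak,k)\to\fib_\epsilon\big(\Map_{E_n}(C,k)\to\Map_{E_n}(A,k)\big).
$$
If $C=A\otimes D$, this is an equivalence by (C), because the Koszul dual of $A$ is $k$ by Step 1. Both sides take geometric realizations to limits, and every $C$ is the realization of $A^{\otimes(\bullet+1)}\otimes C$. So the map is always an equivalence. Now take $C=C^*(Y;k)$ and use (A).

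{\it Step 3: $K\simeq F_n^W(K)$ for $p$-complete $K=K(\pi,m)$, $2\leq m<n$.} Let $l\geq n$, $K'=K(\pi,m+1)$ and $A'=C^*(K';k)$. Form the pushout $k\amalg_{A'}k$ of $E_{l+1}$-algebras. The composite of the canonical maps
$$
k\otimes_{A'}k\to k\amalg_{A'}k\to k\otimes_{A'}k
$$
is the identity. So the forgetful map factors as
$$
F_{l+1}^k(K)\to\Omega F_{l+1}^k(K')\to F_l^k(K).
$$
The first arrow is an equivalence by Step 2, applied to the path fibration of $K'$ with $l+1$ in place of $n$. The second is an equivalence by (B). Passing to the limit over $l$ and $s$ we get $F_n^W(K)\simeq F_\infty^W(K)$, which is $K$ by (D).

Step 2 also passes to the limit over $s$. Together with Step 3 it gives $B\simeq F_n^W(B)$, by the same induction on the Postnikov tower as in Mandell's theorem (see \cite{Man01} or \cite[Section 2.1]{BS}). Thus our map is an equivalence on bases and, by Step 2, on fibres. \eop

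\section{Truncated $C_\infty$-algebras}

In this section the ground ring is $\Z_p$, $n\geq3$, and
$$
d=n+2p-3 .
$$

\begin{definition}
A truncated $C_\infty$-algebra is a complex with operations $m_r$, $2\leq r<p$, of degree $2-r$, which vanish on shuffles and satisfy Stasheff's identities in arities less than $p$, and with a strict unit: a cycle $1$ which is a unit for $m_2$ and on which the other $m_r$ vanish. We denote the corresponding operad by $\cC$.
\end{definition}

In positive arities $\cC$ is freely generated by modules $G(r)$, $2\leq r<p$, placed in homological degree $r-2$. Up to the sign representation $G(r)$ is dual to $Lie(r)$, and it is projective over $\Z_p[\Sigma_r]$ because $r<p$. Hence every $\cC(r)$ is a finite complex of projective $\Z_p[\Sigma_r]$-modules. For $r\geq2$ it lies in homological degrees $\leq r-2$. For $r\geq p$ it lies in degrees $\leq r-3$, since a tree with $r$ leaves then has at least two vertices. For $r<p$ we have $\cC(r)\simeq\Z_p$, because the commutative operad is Koszul over any ring \cite{Fr}. If $p=2$, a $\cC$-algebra is just a complex with a chosen cycle.

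Let $\cE_n$ be the chain $E_n$-operad given by the filtration of the Barratt--Eccles operad \cite{BF}. It contains the associative operad, and $\cE_n(0)=\cE_n(1)=\Z_p$.

\begin{proposition}\label{operad}
There is a map of operads $\cC\to\cE_n$ preserving the unit.
\end{proposition}

\pf Let $N(r)\subset\cE_n(r)$ be the subcomplex of operations killed by every insertion of the unit. The associative product makes $\cE_n(\bullet)$ a cosimplicial complex whose codegeneracies are these insertions. Normalization is an exact functor, so $H_*N(r)$ is the normalized part of $H_*\cE_n(r)$. By Cohen \cite{CLM}, $H_*\cE_n$ is the operad of Poisson algebras with bracket of degree $n-1$. Its normalized part is spanned by the products of Lie words which all have length at least $2$. Such a product contains at least $r/2$ brackets, so it has degree at least $r$. In particular $H_{r-3}N(r)=0$.

If $p>2$, send $m_2$ to the average of the product and its opposite. Suppose that the map is defined on the generators of arity less than $r$, where $3\leq r<p$. The differential of $\cC$ then gives an equivariant map from $G(r)$ to the cycles of degree $r-3$ of $N(r)$. These cycles are boundaries and $G(r)$ is projective, so the map lifts to $N(r)_{r-2}$. The lift defines the image of $m_r$. \eop

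We fix such a map and regard all $E_n$-algebras as $\cC$-algebras.

\subsection{Models of the fibres}

We write $C\geq a$ if the complex $C$ is equivalent to a complex of finitely generated free $\Z_p$-modules in cohomological degrees $\geq a$. If a local system $C$ on $B$ has this property at each point, then $H^i(B;C\otimes G)=0$ for $i<a$ and every module $G$. For $V\geq n$ and $r\geq p$ we have
\begin{equation}\label{arity}
\cC(r)\otimes_{\Sigma_r}V^{\otimes r}\geq d+3,
\end{equation}
because $rn-(r-3)\geq p(n-1)+3=d+3+(p-1)(n-3)$.

Let $Y$ be 1-connected of finite type. Let $Y_j$ be the $j$-th Postnikov section of $Y_p^\wedge$, and put $\pi_j=\pi_jY_p^\wedge$ and $B=Y_{n-1}$. Denote by $Y_{j,b}$ the fibres of $Y_j\to B$. The complex $V_j=\mathrm{RHom}(\pi_j,\Z_p)[-j]$ satisfies $V_j\geq j$ and $\Map(V_j,\Z_p)=K(\pi_j,j)$.

To {\it kill} a map $U\to M$ from a complex to a $\cC$-algebra means to form the pushout of $M\leftarrow\cC(U)\to\Z_p$, where $\cC(U)$ is the free algebra.

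\begin{proposition}\label{model}
For $n-1\leq j<d$ there are local systems of $\cC$-algebras $M_j$ on $B$, with maps of local systems $M_{j,b}\to C^*(Y_{j,b})$, such that

(a) $M_{n-1}=\Z_p$, and $M_j$ is obtained by killing a map $V_j[-1]\to M_{j-1}$;

(b) the adjoint map $Y_{j,b}\to\Map_\cC(M_{j,b},\Z_p)$ is an equivalence;

(c) the cofibre of $M_{j,b}\to C^*(Y_{j,b})$ is $\geq d+1$.
\end{proposition}

\pf It follows from (c) that, for a finitely generated module $G$,
\begin{equation}\label{onto}
H^i(B;M_j\otimes G)\to H^i(Y_j;G)\quad\mbox{is onto for } i\leq d .
\end{equation}
Suppose that $M_{j-1}$ is constructed. By (\ref{onto}) the Postnikov invariant in $H^{j+1}(Y_{j-1};\pi_j)$ lifts to a map $V_j[-1]\to M_{j-1}$. Killing it we obtain $M_j$. The canonical nullhomotopy of the invariant on $Y_j$ gives $M_{j,b}\to C^*(Y_{j,b})$. Both spaces in (b) are the fibre of the same map from $Y_{j-1,b}$ to $K=K(\pi_j,j+1)$, which proves (b).

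For (c) we fix $b$ and omit it from $M_{j,b}$. By Cartan and Serre, in degrees less than $l+2p-2$ the algebra $H^*(K(\pi,l);\F_p)$, $l\geq3$, is free graded commutative on the fundamental classes and their higher Bocksteins. If $p=2$, then only $j=n$ occurs, $M_n\simeq\Z_2\oplus V_n$, and (c) follows.

Let $p$ be odd and put $P=\cC(V_j[-1])$. By the result just quoted and (\ref{arity}), the map of augmentation ideals $\bar P\to\bar C^*(K)$ has cofibre $\geq d+2$. By the Eilenberg--Moore theorem the map in (c) is the realization of the simplicial map
$$
M_{j-1}\amalg P^{\amalg\bullet}\to C^*(Y_{j-1,b})\otimes C^*(K)^{\otimes\bullet}.
$$
The normalized $s$-th term $L_s$ of the source is the summand which involves each of the $s$ copies of $V_j[-1]$. Consider
$$
M_{j-1}\otimes\bar P^{\otimes s}\stackrel{\beta}{\longrightarrow}L_s\stackrel{\beta'}{\longrightarrow}C^*(Y_{j-1,b})\otimes\bar C^*(K)^{\otimes s},
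$$
where $\beta$ is an iterated product $m_2$. The composite is the tensor product of the maps already considered, so its cofibre is $\geq d+1+s$.

Filter $M_{j-1}$ by giving $V_n,\dots,V_{j-1}$ weights which increase so rapidly that all attaching maps lower the weight. The associated graded algebra is free. On associated graded objects $\beta$ is an equivalence in arities $r<p$, since there $\cC(r)\simeq\Z_p$. In arities $r\geq p$ both sides involve operations of homological degree $\leq r-3$ and at least $s$ generators of degree $\geq n+1$. As in (\ref{arity}), both sides are then $\geq d+3+s$. So the cofibre of $\beta$ is $\geq d+2+s$, and that of $\beta'$ is $\geq d+1+s$. The $s$-th term enters the realization with degrees lowered by $s$, and (c) follows. \eop

\subsection{Frobenius descent}

Put $M=M_{d-1}$. Let $X$ be a 1-connected finite complex. Denote by $\underline W$ the local system on $X\times S^1$ with fibre $W$ and monodromy $\sigma$. For finitely generated $G$ we have $H^*(X\times S^1;\underline W\otimes G)=H^*(X;G)$.

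\begin{proposition}\label{descent}
Let $f:X\times S^1\to B$ be a map, $f_0$ its restriction to $X$, and $\epsilon:f^*M\to\underline W$ a map of local systems of $\cC$-algebras. Then there is a map of local systems of $\cC$-algebras $\epsilon_0:f_0^*M\to\Z_p$ such that $\epsilon$ and $\epsilon_0$ induce the same homomorphism
$$
H^i(B;M\otimes G)\to H^i(X;G)
$$
for all $i\leq d$ and all finitely generated $G$.
\end{proposition}

\pf Choose $\omega\in W$ with $\sigma\omega=\omega+1$. We shall show that $\epsilon$ is polynomial in $\omega$, and then substitute $0$ for $\omega$.

Let ${\bf Fil}$ and ${\bf Gr}$ be the $\infty$-categories of filtered complexes $C^{\leq0}\to C^{\leq1}\to\cdots$ and of graded complexes. The index will be called the weight, and the colimit of a filtered complex is denoted by $C$. Let
$$
{\bf U}={\bf Fil}^{B\Z}\times_{{\bf Gr}^{B\Z}}{\bf Gr}
$$
be the category of filtered complexes with an automorphism $\gamma$ which is trivialized on $\gr$. Let $\Z_p(e)$ be generated in weight $e$, with trivial action. By the pullback formula, the complex of maps $\Z_p(e)\to C$ in ${\bf U}$ is
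$$
\Gamma_eC=\fib(\gamma-1:C^{\leq e}\to C^{\leq e-1}).
$$
So the cofibre of $\Gamma_eC\to C^{h\Z}$ is $\Delta_eC=\fib(C/C^{\leq e}\to C/C^{\leq e-1})$.

Since $B$ is 1-connected, $f$ extends to $T=X\times S^1\cup x_0\times D^2$. Let ${\bf U}_X={\bf U}^X\times_{\bf U}{\bf Fil}$ be the category of local systems on $X$ with values in ${\bf U}$ whose action is trivialized at $x_0$. Forgetting the filtration is a symmetric monoidal functor from ${\bf U}_X$ to local systems on $T$, and it preserves colimits.

Put $e_j=1+\lfloor(j-n)/2\rfloor$. Then
$$
n+2e_j-2\leq j<n+2e_j,\qquad e_j\leq p-1\quad(n\leq j<d).
$$
We lift the algebras $f^*M_j$ to ${\bf U}_X$, one after another, placing $V_j$ in weight $e_j$. Let $C$ be one of the lifts already constructed, and suppose that its generators have weight at most $e$, where $e\geq1$. We claim:
\begin{equation}\label{lift}
\begin{array}{c}
\mbox{for $i\leq n+2e$, each class in $H^i(T;C\otimes G)$}\\
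\mbox{comes from a map $\Z_p(e)\to C\otimes G[i]$ in ${\bf U}_X$.}
\end{array}
\end{equation}

Indeed, for $w\geq1$ the complex $\gr_wC$ is pointwise an iterated extension of generators of weight $w$ and of operations on $r\geq2$ generators of total weight $w$. The former are $\geq n+2w-2$. The latter lie in degrees at least
$$
rn+2w-2r-(r-2)=n+2w-1+(r-1)(n-3).
$$
Hence $C/C^{\leq e}\geq n+2e+1$ and $C/C^{\leq e-1}\geq n+2e-2$, so that $\Delta_eC\geq n+2e-1$. The map from the complex of maps $\Z_p(e)\to C$ in ${\bf U}_X$ to $C^*(T;C)$ has as cofibre an extension of $(C/C^{\leq e})_{x_0}$ by $C^*(X,x_0;\Delta_eC)$. As $X$ is 1-connected, both are $\geq n+2e+1$. This proves (\ref{lift}).

The attaching map of $V_j$ is a class of degree $j+1\leq n+2e_j$ with coefficients in $\pi_j$. It lifts by (\ref{lift}), and we kill the lift in ${\bf U}_X$. In the end we obtain a lift $\tilde M$ of $f^*M$.

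The ring $\Z_p[t]$, filtered by degree and with $\gamma t=t+1$, is a commutative algebra in ${\bf U}$. For $e\leq p-1$ the operator $\gamma-1$ maps the polynomials of degree $\leq e$ onto those of degree $\leq e-1$. So $\Gamma_e\Z_p[t]=\Z_p$, and the equivariant substitution $t=\omega$ induces an equivalence $\Gamma_e\Z_p[t]\to W^{h\Z}$. All generators of $\tilde M$ have weight $\leq p-1$. By induction on the attachments, the space of algebra maps $\tilde M\to\Z_p[t]$ in ${\bf U}^X$ is therefore equivalent to the space of algebra maps $f^*M\to\underline W$ on $X\times S^1$. Let $\tilde\epsilon$ correspond to $\epsilon$. We define $\epsilon_0$ by forgetting the action and the filtration and putting $t=0$.

Finally, $d\leq n+2(p-1)$, so by (\ref{lift}) a class in $H^i(B;M\otimes G)$ with $i\leq d$ lifts to $H^i(X;\Gamma_{p-1}\tilde M\otimes G)$. The map $\tilde\epsilon$ takes the lift to $H^i(X;\Gamma_{p-1}\Z_p[t]\otimes G)=H^i(X;G)$. On this group both substitutions $t=\omega$ and $t=0$ are the identity. \eop

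\section{Applications in Homotopy Theory}

\subsection{Realization of homomorphisms}

For a map $\phi$ of cochain complexes we denote by $\phi_*$ the map of homology induced by its dual. By the homology of $Y_p^\wedge$ we mean $H_*(Y;\Z_p)$.

\begin{theorem}\label{real}
Let $n\geq3$. Let $X$ be a 1-connected finite complex of dimension at most $n+2p-3$, and let $Y$ be 1-connected of finite type. For every map of $E_n$-algebras $\phi:C^*(Y;\Z_p)\to C^*(X;\Z_p)$ there is a map $g:X\to Y_p^\wedge$ with $g_*=\phi_*$.
\end{theorem}

\pf We keep the notation of the previous section. By Proposition \ref{low}, $\phi$ gives a map
$$
X\to F_n^{\Z_p}(Y_{d-1})\to F_n^W(Y_{d-1})\simeq F_n^W(Y_{d-1}/B).
$$
It is equivariant for the Frobenius action of $\Z$, which is trivial on $X$ and on $B$. Such a map consists of a map $f:X\times S^1\to B$ and a map of local systems of $E_n$-algebras $C^*(Y_{d-1,f(-)})\to\underline W$. The homomorphism $H^*(Y_{d-1};G)\to H^*(X;G)$ obtained by taking global sections is the one induced by $\phi$.

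Restrict this map to $f^*M$ and apply Proposition \ref{descent}. By Proposition \ref{model}(b), $\epsilon_0$ is a lift $g_0:X\to Y_{d-1}$ of $f_0$. By (\ref{onto}), $g_0$ and $\phi$ agree on $H^i(Y_{d-1};G)$ for $i\leq d$. Taking $G=H_i(Y_{d-1})$ we see that they induce the same map $H_i(X)\to H_i(Y_{d-1})$.

Since $\dim X\leq d$, the map $g_0$ lifts to $g:X\to Y_p^\wedge$, and $g_*=\phi_*$ in degrees less than $d$. In degree $d$ the difference takes values in the kernel of $H_d(Y)\to H_d(Y_{d-1})$, which is the Hurewicz image of $\pi_d$. The module $H_d(X)$ is a free direct summand of the cellular $d$-chains. So the difference can be removed by changing $g$ on the $d$-cells. \eop

Both of our counterexamples rest on the following element. Let $z$ be the fundamental class of $K(\Z/p,n)$, and let $\tau$ be the image of the generator of $\pi_nK(\Z/p,n)$ in the group $\Pi=\pi_nF_n^W(K(\Z/p,n))$.

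\begin{proposition}\label{lang}
There is $u\in\Pi$ with $\sigma u=u+\tau$. It sends $z$ to an element $\mu\in H^n(S^n;\bar\F_p)=\bar\F_p$ with $\mu^p-\mu=1$.
\end{proposition}

\pf The cokernel of $\sigma-1$ on $\Pi$ embeds in $\pi_{n-1}F_n^{\Z_p}(K(\Z/p,n))$. By (\ref{loop}) this is $\pi_0F_1^{\Z_p}(B\Z/p)$. It is trivial, because the cobar-bar resolution of the normalized cochains of $B\Z/p$ is generated in positive degrees. The image of $z$ is an additive and equivariant function on $\Pi$ with value $1$ at $\tau$, whence $\mu^p=\mu+1$. \eop

We write $P^1=Sq^2$ for $p=2$. On classes of degree $n$ the operation $P^1$ is defined in every $E_n$-algebra over $\F_p$, and over $\bar\F_p$ it satisfies $P^1(\mu y)=\mu^pP^1y$, see \cite{May,CLM}.

\medskip
\noindent{\bf Example.} {\it Theorem \ref{real} fails in dimension $n+2p-2$, for every $p$ and every $n\geq4$.}

Let $E$ be the fibre of $P^1:K(\Z,n-1)\to K(\Z/p,n+2p-3)$, with fundamental class $x$. The fibre of $x$ is $L=K(\Z/p,n+2p-4)$, with fundamental class $w$. Let $b$ generate $H^2(\CP^\infty)$, and let $Y_0$ be the fibre of $bx:\CP^\infty\times E\to K(\Z/p,n+1)$.

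The relation $(P^1-b^{p-1})(bx)=0$ gives a class $\Phi\in H^{n+2p-2}(Y_0;\F_p)$. We normalize it to vanish on the canonical section over $\CP^\infty\vee E$. The part of $Y_0$ over $\CP^\infty\times L$ is $\CP^\infty\times L\times K(\Z/p,n)$. There $\Phi$ differs from $(P^1-b^{p-1})z$ by a class from $\CP^\infty\wedge L$, so
\begin{equation}\label{phi}
\Phi=(P^1-b^{p-1})z+\lambda bw
\end{equation}
for some constant $\lambda$. Put $Y=Y_0\times_EY_0$. This is a fibrewise loop space over $K=\CP^\infty\times\CP^\infty$, and it carries classes $b_1,b_2,\Phi_1,\Phi_2$. Let $X$ be the product of the $2p$-skeleton of $K$ with $S^{n-2}$, and let $c$ be the class of the sphere.

By (\ref{groups}) the $(n-1)$-connected cover of $F_n^W(K(\Z/p,n))$ is $K(\Pi,n)$. So the classes $b_ic\otimes u\in H^n(X;\Pi)$, $i=1,2$, and the map $K\times K(\Z/p,n)^2\to Y$ define a map $\theta:X\to F_n^W(Y/K)$ over $K$. The map $\sigma\theta$ is the fibrewise sum of $\theta$ and of the map defined by the classes $b_ic\otimes\tau$. The latter is fibrewise null, since it factors through the two consecutive maps
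$$
K\times\Omega E\to K\times K(\Z/p,n)^2\to Y
$$
of the fibrewise Puppe sequence, by means of a generator $S^{n-2}\to\Omega E$. Thus $\sigma\theta\simeq\theta$, and $\theta$ comes from an $E_n$-map $\phi:C^*(Y;\Z_p)\to C^*(X;\Z_p)$. We have $\phi b_i=b_i$, $\phi x=0$ and, by (\ref{phi}),
$$
\phi\Phi_i=(\mu^p-\mu)b_i^pc=b_i^pc.
$$

Suppose that $g_*=\phi_*$. The homology of $X$ is free, so $g$ and $\phi$ agree on cohomology with all coefficients. Since $g^*x=0$, formula (\ref{phi}) applies to $g$. Comparing the coefficients of $c$ we get
$$
b_i^p=l_i^p-b_i^{p-1}l_i+b_iq\qquad(i=1,2)
$$
in $\F_p[b_1,b_2]$, with linear forms $l_i$ and one polynomial $q$. Then $b_i$ divides $l_i$, so $l_i^p=b_i^{p-1}l_i$. Hence $b_1^{p-1}=q=b_2^{p-1}$, which is false.

\subsection{Classification of homotopy types}

\begin{theorem}\label{class}
Let $R$ be a proper subring of $\Q$, let $p$ be the least prime not invertible in $R$, and let $n\geq3$. Then 1-connected finite complexes $X$ and $Y$ of dimension at most $n+2p-3$ have homotopy equivalent localizations $X_R$ and $Y_R$ if and only if $C^*(X;R)$ and $C^*(Y;R)$ are equivalent $E_n$-algebras. Moreover, for every $E_n$-equivalence $\phi:C^*(Y;R)\to C^*(X;R)$ there is a homotopy equivalence $g:X_R\to Y_R$ with $g_*=\phi_*$.
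\end{theorem}

\pf Only the last statement needs a proof. Let $\ell$ run over the primes not invertible in $R$, and put
$$
\hat R=\prod\Z_\ell,\qquad\A=\hat R\otimes\Q=\hat R+\Q,\qquad\hat Y=\prod Y_\ell^\wedge .
$$
Theorem \ref{real}, applied for each $\ell$, gives $\hat g:X\to\hat Y$ inducing the maps $\phi_*\otimes\Z_\ell$. We have the arithmetic square $Y_R=\hat Y\times_{Y_\A}Y_\Q$, where $Y_\A$ is the realization over $\A$ of the minimal model of $Y$.

We use the following results of Sullivan \cite[Sections 6, 10]{Sul} and Wilkerson \cite{Wil}. The automorphisms of the minimal model, truncated above the dimension, which act trivially on $H^*(Y;\Q)$ form a unipotent algebraic group over $\Q$. Their homotopy classes form a unipotent quotient $U$, compatibly with extension of scalars. The self-equivalences of $Y$ which act trivially on integral homology map onto an arithmetic subgroup $\Gamma\subset U(\Q)$.

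The isomorphisms between the truncated minimal models of $Y$ and $X$ which induce $\phi$ on cohomology form a variety over $\Q$. It has a $\Q_p$-point given by $\hat g$, so it is a torsor under a unipotent group and has a rational point. This gives $g_0:X\to Y_\Q$ inducing $\phi_*\otimes\Q$. As maps to $Y_\A$ we have $\hat g=vg_0$ for some $v\in U(\A)$.

Choose a Malcev basis $\gamma_1,\dots,\gamma_r$ of $U$ in $\Gamma$. Using $\A=\hat R+\Q$ on each quotient of the associated normal series, we can write
$$
v=\gamma_1^{a_1}\cdots\gamma_r^{a_r}v_0,\qquad a_i\in\hat R,\quad v_0\in U(\Q).
$$
Each $\gamma^a$ with $\gamma\in\Gamma$ and $a\in\hat R$ comes from a self-equivalence of $\hat Y$ which is trivial on homology. Indeed, the mapping torus of $\gamma$ is a nilpotent space, and its completion is a fibration over $K(\hat R,1)$ with fibre $\hat Y$. The Sullivan model of the mapping torus shows that the monodromy of $a$ on $Y_\A$ is $\exp(a\log\gamma)$. On the finite group $H_*(Y;\Z/\ell^s)$ the monodromy action of $\Z_\ell$ is trivial, because that of $\Z$ is.

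So we can change $\hat g$, without changing its effect on homology, to a map which agrees with $v_0g_0$ in $Y_\A$. The two maps then define $g:X\to Y_R$. It induces $\phi_*\otimes\Z_\ell$ for every $\ell$, hence $g_*=\phi_*$, and $X_R\to Y_R$ is an equivalence. \eop

Over $\Q$ the proof of Proposition \ref{operad} works in all arities. It turns an $E_3$-equivalence into a $C_\infty$-equivalence, so the case $R=\Q$, with no bound on the dimension, is the theorem of \cite{Kad}.

\begin{corollary}\label{integral}
For every $n\geq1$, 1-connected finite complexes of dimension at most $n+1$ are homotopy equivalent if and only if their integral cochains are equivalent $E_n$-algebras.
\end{corollary}

\pf For $n\geq3$ take $R=\Z$. For $n\leq2$ the complexes are wedges of Moore spaces and are determined by their homology. \eop

\subsection{Optimality of the integral bound}

\begin{theorem}\label{sharp}
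For every $n\geq7$ there are two 1-connected finite complexes of dimension $n+2$ which are not homotopy equivalent, although their integral cochains are equivalent $E_n$-algebras.
\end{theorem}

As in the examples of Hilton and Roitberg \cite{HR}, the two complexes will differ by multiplying a torsion attaching map by a unit other than $\pm1$.

\medskip
\pf {\it Step 1: the complexes.} Put $m=n-2\geq5$. Let $K=\CP^2\cup_2e^3$, and let $e$ and $b$ be the nonzero elements of $\pi_2K=\Z/2$ and $H^2(K;\F_2)$. The sum of the canonical line bundle and $\mathbb{R}^{m-2}$ extends from $\CP^2$ to $K$. Let $Z\to K$ be its fibrewise one-point compactification. The section at infinity gives $\pi_*Z=\pi_*K\oplus\pi_*S^m$. The second summand contains $\iota,\eta,\eta^2$ in degrees $n-2,n-1,n$. In degree $n+1$ it is $\Z/24$ and contains an element $\nu$ of order $8$ with $4\nu=\eta^3$. Since $w_2=b$, we have $[e,\iota]=\eta$, and therefore
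\begin{equation}\label{white}
[e,\eta]=\eta^2,\qquad[e,\eta^2]=\eta^3 .
\end{equation}

Let $J=\CP^2\times S^m=J'\cup_\alpha e^{n+2}$, with cohomology generators $y$ and $s$ of degrees $2$ and $m$. If two maps $r,r_0$ defined on $J'$ agree on $\CP^2\vee S^m$ and differ on the $n$-cell by an element $g$ of $\pi_n$, then
\begin{equation}\label{diff}
r\alpha-r_0\alpha=g\circ\eta\pm[r|_{S^2},g].
\end{equation}
Indeed, the coaction $J'\to J'\vee S^n$ changes $\alpha$ by a combination of these two terms, and the coefficients are read off from $Sq^2(ys)=y\cdot ys=y^2s$.

Let $\tilde N$ be the homotopy pullback of
$$
K\times K(\Z/2,m)\xrightarrow{(Sq^2+b)c}K(\Z/2,n)\longleftarrow K(\Z,n),
$$
where $c$ is the fundamental class. It is a fibration over $K$ with a section, and it carries a class $f\in H^n(\tilde N,K;\Z)$ which reduces to $(Sq^2+b)c$. The classes $c=s$ and $f=ys$ define a map $j:(J,\CP^2)\to(\tilde N,K)$ over $K$. After precomposition with the degree $2$ map of $S^m$, it factors through $K\times K(\Z,n)$, whose $H_{n+2}$ is $(\Z/2)^2$. So $4j_*[J]=0$.

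Build $\tilde N$ from $K$ by cells of dimension $\geq m$, finitely many in each dimension, and let $N$ be its $(n+1)$-skeleton. Make $j$ cellular, and write $\alpha$ also for $j\alpha\in\pi_{n+1}N$. This is the boundary of $j_*[J]\in H_{n+2}(\tilde N,N)=\pi_{n+2}(\tilde N,N)$. Hence $4\alpha=0$, and $\alpha$ projects to zero in $K$. We define
$$
X'=N\cup_KZ,\qquad X_q=X'\cup_{\alpha+q\nu}e^{n+2}\quad(q=1,5).
$$

{\it Step 2: $X_1$ and $X_5$ are not equivalent.} Suppose that $h:X_1\to X_5$ is a cellular equivalence. The group $H_{n+2}X_q$ is free on the new cell and the top cell of $Z$. The new cell generates the annihilator of the rational products $H^4\cdot H^m$. Hence $h(\alpha+\nu)=\pm(\alpha+5\nu)$ in $\pi_{n+1}$ of the common $(n+1)$-skeleton. Let $r$ be the restriction of $h$ to this skeleton, followed by the retraction $X'\to Z$. Then
$$
r\alpha+r\nu=\pm5\nu .
$$
We compare the components in $\pi_*S^m$. Since $H_mX_q=\Z\iota\oplus\Z/2$, the component of $r\iota$ is $\pm\iota$, and that of $r\nu$ is $\pm\nu$.

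The sphere $j(S^m)$ has order $2$ in $\pi_mN$, while $(Z,K)$ is $(m-1)$-connected with $\pi_m(Z,K)=\Z$. So we may assume that $rj$ maps $\CP^2\vee S^m$ into $K$. Then $rj$ differs from its projection to $K$ by some $g\in\pi_nS^m=\{0,\eta^2\}$. By (\ref{diff}) and (\ref{white}), the component of $r\alpha$ is $g\circ\eta+[e,g]=0$. Thus $\nu=\pm5\nu$, which is false.

{\it Step 3: a section $\theta$.} From now on $p=2$ and $F=F_n$. Let $Z^+=Z\cup_{\eta^3}e^{n+2}$. Let $Z_1$ and $Z_2$ be the homotopy fibres of the Thom class on $Z$ and $Z^+$. They are spaces over $K$ with a section. The first homotopy groups of their fibres over $K$ lie in degrees $n-1,n,n+1$, and are $\Z/2,\Z/2,\Z/24$ and $\Z/2,\Z/2,\Z/12$ respectively. By (\ref{white}) the first fibrewise Postnikov invariant is $(Sq^2+b)x$, where $x$ has degree $n-1$. By a {\it section} over $N$ we mean a map over $K$ which is standard on $K\subset N$.

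Represent $f$ by a relative cellular cocycle. Let $\theta_W:N\to F^W(Z_1/K)$ be a section which is trivial on the $(n-1)$-skeleton and differs from the trivial section on the $n$-cells by $f\otimes u$. Here we use that $\pi_n$ of the fibre is $\Pi$. Such a section exists because $f$ is an integral cocycle.

Sections over the $n$-skeleton form a principal fibration over the space of sections over the $(n-1)$-skeleton. So two difference cochains give homotopic sections over the $n$-skeleton as soon as their difference comes from a self-homotopy of the trivial section over the $(n-1)$-skeleton. The cochains of $\sigma\theta_W$ and $\theta_W$ differ by $f\otimes\tau$. This cocycle represents $(Sq^2+b)c$, and by the form of the Postnikov invariant it comes from the self-homotopy in $Z_1$ defined by $c$. Hence $\sigma\theta_W\simeq\theta_W$ on the $n$-skeleton, and there $\theta_W$ lifts to $F^{\Z_2}(Z_1/K)$. The lift extends to a section $\theta_2$ over $N$, since $\pi_nF^{\Z_2}\to\pi_nF^W$ is injective on the fibres.

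By (\ref{diff}), $\theta_W\alpha=u\circ\eta\pm[e,u]$, and this is killed by $2$. By (\ref{groups}), for $k=\Z_2$ or $W$, the map $F^k(Z_1/K)\to F^k(Z_2/K)$ induces on $\pi_{n+1}$ of the fibres the reduction
$$
k[\Z/2]/8\to k[\Z/2]/4 .
$$
The groups for $\Z_2$ inject into those for $W$. It follows that $\theta_2\alpha$ vanishes in $F^{\Z_2}(Z_2/K)$.

We pass to $\Z$ by means of the square $F^\Z=F^{\Z_2}\times_{F^{\Q_2}}F^{\Z[1/2]}$. If a 1-connected space $T$ is rationally $(l-1)$-connected, with $l\geq n+2$, then $F^{\Q_2}(T)$ is $(l-1)$-connected with $\pi_l=\pi_lT\otimes\Q_2$. Indeed, products and brackets of classes of degree $\geq l$ raise the degree by at least $3$. So $C^*(T;\Q_2)$ is built from the free $E_n$-algebra on $H^l$ by attaching generators of higher degree.

The fibre of $Z_1$ is rationally trivial for odd $m$ and rationally $S^{2m-1}$ for even $m$. In both cases it is rationally $(n+2)$-connected. So $\theta_2$ glues with the trivial section over $\Z[1/2]$ to a section
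$$
\theta:N\to F^\Z(Z_1/K).
$$
For the fibre of $Z_2$ we have $\pi_{n+2}F^{\Q_2}=\Q_2$, spanned by a class which comes from the fibre itself. The groups $\pi_{n+2}F^k$ are $k$-modules by (B), and $\Q_2=\Z_2+\Z[1/2]$. By the Mayer--Vietoris sequence, $\pi_{n+1}F^\Z$ of this fibre injects into $\pi_{n+1}F^{\Z_2}\oplus\pi_{n+1}F^{\Z[1/2]}$. Hence $\theta\alpha$ vanishes in $F^\Z(Z_2/K)$, and $\theta j$ extends to a map over $K$
$$
\xi:(J,J')\to(F^\Z(Z_2/K),F^\Z(Z_1/K)).
$$

{\it Step 4: the degree of $\xi$.} The map $\xi$ induces a homomorphism from $H^{n+2}(Z^+,Z)=H^{n+2}(Z_2,Z_1)=\Z$ to $H^{n+2}(J,J')=\Z$. We claim that its degree $a$ is odd.

Let $P$ be the fibrewise $n$-th Postnikov section of $Z_1$, which is also that of $Z_2$. Let
$$
\Psi\in H^{n+2}(P,Z_1;\Z/8)=\mathrm{Hom}(\pi_{n+1}S^m,\Z/8)
$$
send $\nu$ to $1$. On $(Z_2,Z_1)$ this class is $4$ times the generator, so $\xi^*\Psi=4a$.

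On the other hand, consider the fibrewise $(n-1)$-connected cover $K\times K(\Z/2,n)$ of $P$. Its $H_{n+1}$ vanishes, and its $H_{n+2}$ has a basis dual to $Sq^2z$ and $bz$. On this basis $\Psi$ has the same values as on $\eta^2\circ\eta$ and $[e,\eta^2]$, so it restricts to $4(Sq^2z+bz)$. The class $ys\otimes u$ defines a map $J\to K\times F^W(K(\Z/2,n))\to F^W(P/K)$. This map agrees with the image of $\xi$ on $J'$. It therefore agrees with it on $J$, because the fibres of $F^W(P/K)$ have no homotopy above degree $n$ by (\ref{groups}). So in $W/8$ we have
$$
4a=4(\mu^2+\mu)=4,
$$
and $a$ is odd.

{\it Step 5: the equivalence.} Write $F=F_n^\Z$. The map $N\cup_KN\to N\times_KN$ is $(2m-1)$-connected, and $2m-1\geq n+2$. So the diagonal lifts to a map $N\to N\cup_KN$ under $K$, which sends $\alpha$ to the sum of its two copies. Follow it by the canonical map to $F(X')$ on the first copy and by $\theta$ on the second. Together with the canonical map on $Z$ this defines $\Theta:X'\to F(X')$, and
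$$
\Theta(\alpha+\nu)=\alpha+\nu+\theta\alpha .
$$
Since $\theta$ is a map over $K$, the composite of $\Theta$ with $F(X')\to F(N)$ is given by the retraction $X'\to N$. So $\Theta$ induces the identity on the subgroup $H^*(N,K)\subset H^*(X')$ and on the quotient $H^*(Z)$. Hence it induces an automorphism of $H^*(X')$.

Let $\chi\in\pi_{n+2}(X_5,X')$ be the class of the new cell, so that $\partial\chi=\alpha+5\nu$. Then
$$
\partial(5\chi)=\alpha+\nu,\qquad\partial(4\chi)=\eta^3,\qquad\partial(8\chi)=0 .
$$
The class $4\chi$ defines a map $(Z^+,Z)\to(X_5,X')$ of degree $4$. It takes the top cell of $\xi$ to a class $\xi'\in\pi_{n+2}(F(X_5),F(X'))$ with boundary $\theta\alpha$ and of degree $4a$. As $a$ is odd, $5+4a=1+8l$ for an integer $l$. The class $5\chi+\xi'-8l\chi$ has boundary $\Theta(\alpha+\nu)$ and degree $1$. It extends $\Theta$ to a map $X_1\to F(X_5)$, that is, to a map of $E_n$-algebras
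$$
C^*(X_5;\Z)\to C^*(X_1;\Z),
$$
and this is an equivalence by the five lemma. \eop

\begin{corollary}
For $d\geq9$, the least $n$ such that the $E_n$-algebra of integral cochains classifies the 1-connected finite complexes of dimension at most $d$ is $n=d-1$.
\end{corollary}

We do not claim that Corollary \ref{integral} is optimal for $n\leq6$. For a general ring $R$ the classification fails in dimension $n+2p$, because $\Sigma^n\CP^p$ has the same $E_n$-algebra of cochains as a wedge of spheres \cite{HL}. For $R\neq\Z$ we leave open whether an $E_n$-equivalence implies $X_R\simeq Y_R$ in the two dimensions $n+2p-2$ and $n+2p-1$.

\begin{thebibliography}{99}

\bibitem{An} D. Anick, Hopf algebras up to homotopy, J. Amer. Math. Soc. 2 (1989).

\bibitem{BF} C. Berger and B. Fresse, Combinatorial operad actions on cochains, Math. Proc. Cambridge Philos. Soc. 137 (2004).

\bibitem{BS} R. Burklund and V. Subramanian, Fixed points via tilting, arXiv:2611.01985.

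\bibitem{CPRW} R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra, Lie, associative and commutative quasi-isomorphism, Acta Math. 233 (2024).

\bibitem{CH} J. Cirici and G. Horel, On the $\ell$-adic homotopy type of configuration spaces, arXiv:2606.31949.

\bibitem{CLM} F. Cohen, T. Lada and J. P. May, The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Dw74} W. Dwyer, Strong convergence of the Eilenberg--Moore spectral sequence, Topology 13 (1974).

\bibitem{Dw79} W. Dwyer, Tame homotopy theory, Topology 18 (1979).

\bibitem{Fr} B. Fresse, Koszul duality of operads and homology of partition posets, Contemp. Math. 346 (2004).

\bibitem{HL} G. Heuts and M. Land, Formality of $\mathbb{E}_n$-algebras and cochains on spheres, arXiv:2407.00790.

\bibitem{HR} P. Hilton and J. Roitberg, On principal $S^3$-bundles over spheres, Ann. of Math. 90 (1969).

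\bibitem{Kad} T. Kadeishvili, Cohomology $C_\infty$-algebra and rational homotopy type, Banach Center Publ. 85 (2009).

\bibitem{Lur} J. Lurie, Higher Algebra, 2017.

\bibitem{Man01} M. Mandell, $E_\infty$ algebras and $p$-adic homotopy theory, Topology 40 (2001).

\bibitem{Man06} M. Mandell, Cochains and homotopy type, Publ. Math. IH\'ES 103 (2006).

\bibitem{Man10} M. Mandell, Cochains and homotopy theory, lecture at the Fields Institute, August 2010.

\bibitem{May} J. P. May, A general algebraic approach to Steenrod operations, Lecture Notes in Math. 168, Springer, 1970.

\bibitem{Sal} B. Saleh, Noncommutative formality implies commutative and Lie formality, Algebr. Geom. Topol. 17 (2017).

\bibitem{Sul} D. Sullivan, Infinitesimal computations in topology, Publ. Math. IH\'ES 47 (1977).

\bibitem{Wil} C. Wilkerson, Applications of minimal simplicial groups, Topology 15 (1976).

\bibitem{You} J. Young, Brace bar-cobar duality, arXiv:1309.2820.

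\end{thebibliography}

\end{document}
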